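\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{rem}{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\der}{\partial}
\newcommand{\one}{\mathbf 1}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Completeness of $p$-hypergeometric solutions]
{Completeness of $p$-Hypergeometric Solutions\\ of qKZ Equations in Characteristic $p$}
\author{Claude}
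\date{Autonomous unpublished manuscript}

\begin{abstract}
In [\emph{SIGMA} \textbf{22} (2026), 001], Mukhin and Varchenko proved that the
$p$-hypergeometric solutions generate all solutions of the qKZ equations with values in
$\Sing L^{\ox n}[n-2]$, provided that $p>n$ and such solutions exist. We remove the
assumption $p>n$ and study $\Sing L^{\ox n}[n-2r]$ for every $r<p$. Let the step $\ka$
lie in $\F_p^\times$, and let $\ka k\equiv-1\pmod p$, $0<k<p$. We prove that their
statement holds for all $n$ if and only if $r(p-k)<p$, and in this range we compute the
$p$-curvature. For every $k$, the rank of the $p$-hypergeometric solutions is a number
of lattice walks. For $rk<p$ and $p>n$, we count the remaining solutions.
\end{abstract}

\maketitle

\section{Introduction}

The quantum Knizhnik--Zamolodchikov (qKZ) equations \cite{FR} are difference analogs of
the differential KZ equations. Over $\mathbb C$, both systems have solutions given by
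hypergeometric integrals. Modulo a prime $p$, both have polynomial solutions obtained
by extracting suitable coefficients of the integrands, see \cite{SV} for KZ and
\cite{MV1} for qKZ. These solutions are called $p$-hypergeometric. The question is
whether there are any others.

Let $L$ be the two-dimensional $\mathfrak{sl}_2$-module over a field $\K$ of
characteristic $p$, and let $V=\Sing L^{\ox n}[n-2r]$. For $r=1$, the question was
answered in \cite{VV} for the KZ equations with $p\nmid n$, and in \cite{MV2} for the
qKZ equations with $p>n$: if there is a nonzero $p$-hypergeometric solution, then all
solutions are generated by the $p$-hypergeometric ones.

For $r>1$, the KZ equations with $\ka=\pm2$, odd $n$, and almost all $p$ were studied
in \cite{BMV}. There the same statement was proved for $r=2$ and disproved for $r=3$,
$\ka=2$. The rank of the $p$-hypergeometric solutions of the KZ equations was found
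for special parameters in \cite{V,BMV}. Eigenvalues and eigenvectors of the
$p$-curvature were studied in \cite{EV,TV2}.

In this paper, we consider the qKZ equations for all $1\leq r<p$ and $n\geq2r$. Denote
\[
\la=n-2r,\qquad Z_a=z_a^p-\ka^{p-1}z_a,\qquad
F=\K(z_1,\dots,z_n),\qquad F_0=\K(Z_1,\dots,Z_n).
\]
The rational solutions with step $\ka$ form a vector space over $F_0$.

Let $\ka\in\F_p^\times$. Define $0<k<p$ by $\ka k\equiv-1\pmod p$, and put $c=p-k$.
We call the integers
\[
m_i=[ip/c],\qquad i=0,1,2,\dots,
\]
\emph{barriers}. Let $h(n,r)$ be the number of walks from $0$ to $n-2r$ with $n$ steps
$\pm1$, in which no descending step starts at a barrier. We have $h(n,1)=[nk/p]$, and
$h(n,r)>0$ if and only if $(\la+2)k\geq p$.

\begin{thm}\label{I1}
The $V$-valued $p$-hypergeometric solutions span a space of dimension $h(n,r)$.
\end{thm}

See Theorem \ref{rank}. Our main result is the following alternative. The equality
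$r(p-k)=p$ cannot occur.

\begin{thm}\label{I2}
Let $1\leq r<p$ and $\ka\in\F_p^\times$.
\begin{enumerate}
\item[(i)] Let $r(p-k)<p$. Then, for every $n\geq2r$ with $h(n,r)>0$, every rational
$V$-valued solution of the qKZ equations is a linear combination of the
$p$-hypergeometric solutions with coefficients in $F_0$.
\item[(ii)] Let $r(p-k)>p$. Then, for every $n\geq2r$ with $n\equiv r-1\pmod p$, there
is a $V$-valued solution which is not such a linear combination.
\end{enumerate}
\end{thm}

See Theorems \ref{curv} and \ref{fail}. For $r=1$, the inequality in (i) always holds.
Thus \cite[Theorem 1.2]{MV2} is true for all primes, including $p=2$ and the divisors
of $n$. For $r\geq2$, the inequality in (i) implies $h(n,r)>0$. In case (i), we also
give a formula for the $p$-curvature operators.

Additional solutions occur for $p>n$ too, and for small $k$ we count them.

\begin{thm}\label{I3}
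Let $r\geq2$ and $rk<p$. Assume that $p$ divides none of $\la+2,\dots,\la+r+1$, which
is the case if $p>n$. Put
\[
D=[(\la+2)k/p],\qquad \sigma=[(D+1)p/k]-\la,
\]
and assume that $D\geq1$. Then $h(n,r)=\binom{D+r-1}{r}$, and the space of all rational
$V$-valued solutions has dimension
\[
\binom{D+r-1}{r}+\binom{D+r-\sigma}{r-\sigma},
\]
where the second term is omitted if $\sigma>r$.
\end{thm}

See Section \ref{small}, where the case $D=0$ is also treated.

\begin{thm}\label{I4}
Let $1\leq r<p$ and $\ka\in\K\setminus\F_p$. Then the space of rational $V$-valued
solutions is zero if $p\nmid n-r+1$. Otherwise it is spanned by one constant vector.
\end{thm}

See Theorem \ref{irr}. For $r=1$ and $p\nmid n$, this statement is
\cite[Theorem 1.1]{MV2}, whose proof there assumes $p>n$.

We do not determine the dimension of the space of all solutions if $r\geq3$ and
$p/r<k<p-p/r$, or if $rk<p$ and the divisibility assumption of Theorem \ref{I3} fails.
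We do not consider $r\geq p$.

To prove Theorems \ref{I2} and \ref{I3}, we construct multivalued solutions as weighted
sums of residues. They identify the $p$-curvature with explicit derivations of a
commutative algebra, and the problem reduces to a computation of Hilbert functions.
Solutions given by iterated residues appear in characteristic zero in \cite{FV}.
The passage to top-degree parts is taken from \cite{MV1,MV2}. The recursion in Lemma
\ref{rec} is a version of the fusion argument behind the Verlinde formula. For related
Hilbert functions and lattice paths, see \cite{SX,BL}.

\section{Difference qKZ equations}

\subsection{Notations}

The module $L$ has a basis $v_1,v_2$ with $ev_2=v_1$, $fv_1=v_2$, $ev_1=fv_2=0$.
For $I\subset\{1,\dots,n\}$, let $v_I\in L^{\ox n}$ be the product with $v_2$ at the
places in $I$ and $v_1$ elsewhere. The vectors $v_I$ with $|I|=r$ form a basis of
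$L^{\ox n}[n-2r]$, and $V=V_{n,r}$ is the kernel of $e$ on this space. Put
$\one_{n,r}=\sum_{|I|=r}v_I$. The basis $(v_I)$ is orthonormal for the Shapovalov form,
and $f$ is the transpose of $e$.

\begin{lem}\label{dimV}
If $r<p$ and $n\geq2r-1$, then $\dim V_{n,r}=\binom nr-\binom n{r-1}$.
\end{lem}

\begin{proof}
The case $r=0$ is clear. If $v\in V_{2r-1,r}$, then $f^rv=0$ and
$e^rf^rv=(-1)^r(r!)^2v$, so $v=0$. For $n\geq2r$, taking the coefficient of $v_2$ in
the last factor gives a map $V_{n,r}\to V_{n-1,r-1}$ with kernel $V_{n-1,r}\ox v_1$.
This proves the inequality $\leq$ by induction. The opposite inequality holds since
$V_{n,r}$ is defined by $\binom n{r-1}$ equations.
\end{proof}

\subsection{qKZ equations}

Let $P$ be the permutation of two factors, $R(u)=(u-P)/(u-1)$, and
\begin{align*}
K_a(z;\ka)={}&R^{(a,a-1)}(z_a-z_{a-1}-\ka)\cdots R^{(a,1)}(z_a-z_1-\ka)\\
&\times R^{(a,n)}(z_a-z_n)\cdots R^{(a,a+1)}(z_a-z_{a+1}).
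\end{align*}
Let $\tau_a$ be the substitution $z_a\mapsto z_a-\ka$. The qKZ equations with step
$\ka\in\K^\times$ are
\[
\tau_a\xi=K_a(z;\ka)\,\xi,\qquad a=1,\dots,n.
\]
They are compatible and commute with the action of $\mathfrak{sl}_2$. The vector
$\one_{n,r}$ is a solution, since it is fixed by all $R$-matrices. It lies in $V$ if
and only if $p\mid n-r+1$.

\subsection{$p$-curvature of the qKZ connection}

The $p$-curvature operators are
\[
C_a(z;\ka)=\tau_a^{p-1}(K_a)\cdots\tau_a(K_a)\,K_a .
\]
Let $\cS\subset V\ox F$ be the $F$-span of the rational solutions.

\begin{lem}\label{desc}
We have $\cS=\bigcap_a\ker(C_a-1)$. Every $F_0$-basis of the space of solutions is an
$F$-basis of $\cS$.
\end{lem}

\begin{proof}
The semilinear operators $\tau_a^{-1}K_a$ commute, and their $p$-th powers are the
$C_a$. Hence they define a semilinear action of
$\operatorname{Gal}(F/F_0)=(\mathbb Z/p)^n$ on $\bigcap_a\ker(C_a-1)$. The invariants
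are the solutions, and Galois descent applies.
\end{proof}

The operator $R(u)$ is symmetric and $R(u)^{-1}=R(-u)$. Therefore, as in
\cite[Section 2.7]{MV2},
\begin{equation}\label{dual}
C_a(-z;-\ka)^*=C_a(z;\ka)^{-1}
\end{equation}
on $L^{\ox n}$, where $*$ denotes the transpose for the Shapovalov form.

\section{$p$-hypergeometric solutions for $\ka\in\F_p^\times$}

Until Section \ref{last}, we assume that $\ka\in\F_p^\times$, so that $c\ka=1$.
Notice that
\begin{equation}\label{bar}
m_i\leq m\iff pi<c(m+1).
\end{equation}
Thus $m$ is a barrier if and only if $[cm,cm+c)$ contains a multiple of $p$.
Equivalently, $(km-c,km]$ contains a multiple of $p$, that is, $(km,km+k]$ does not.

\subsection{Master function and weight functions}

Let $(x;\ka)_j=\prod_{i=0}^{j-1}(x-i\ka)$. Put
\[
\phi(x)=\prod_{m=1}^c\frac1{x+m\ka}=\frac{(x;\ka)_k}{x^p-x},\qquad
\beta(x)=\prod_{m=1-c}^{c}(x+m\ka)=(x+1;\ka)_{2c}.
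\]
Then $\beta(x)=(x+1)\beta_0(x)$, where the polynomial $\beta_0$ is odd, and
\begin{equation}\label{shift}
\phi(x-\ka)=\phi(x)\,\frac{x+1}x,\qquad \beta(x-\ka)=\beta(-x).
\end{equation}
For $t=(t_1,\dots,t_r)$ and $I=\{i_1<\dots<i_r\}$, define
\begin{gather*}
\Phi=\prod_{j,a}\phi(t_j-z_a)\prod_{j<l}\beta(t_j-t_l),\qquad
\pi_a(x)=\prod_{b\leq a}\frac{x-z_b+1}{x-z_b},\qquad
\eta_a(x)=\frac{\pi_{a-1}(x)}{x-z_a},\\
\om_I=\Phi\prod_{j=1}^r\eta_{i_j}(t_j),\qquad
\om=\sum_{|I|=r}(\Sym\om_I)\,v_I,
\end{gather*}
where $\Sym$ is the sum over all permutations of $t_1,\dots,t_r$.

Put $T_j=t_j^p-t_j$. Then $Q=\om\prod_{j,a}(T_j-Z_a)$ is a polynomial. For positive
integers $\ell=(\ell_1,\dots,\ell_r)$, let $Q^{\ell p-1}(z)$ be the coefficient of
$\prod_j(t_j;\ka)_{\ell_jp-1}$ in the expansion of $Q$ in products of Pochhammer
polynomials. These are the $p$-hypergeometric solutions of \cite{MV1}; we reprove
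below that they are $V$-valued solutions. Denote their $F$-span by $\cH$.

The function $\om_I$ is a sum of products of functions of one variable. Its poles in
$t_j$ are simple and lie at the points $z_a-m\ka$, where
\begin{equation}\label{poles}
0\leq m<c\ \text{ if }a<i_j,\qquad
0\leq m\leq c\ \text{ if }a=i_j,\qquad
0<m\leq c\ \text{ if }a>i_j .
\end{equation}
The total degree of $\Phi$ at infinity in any $j$ of the variables $t_1,\dots,t_r$ is
\begin{equation}\label{deg}
-jnc+2c\Big(j(r-j)+\tbinom j2\Big)=-jc(\la+j+1),
\end{equation}
and each $\eta_a$ has degree $-1$.

The following identities are standard, cf.\ \cite{TV1,MV1}. We need them in this exact
form.

\begin{lem}\label{ident}
\begin{enumerate}
\item[(i)] Interchanging $z_a$ and $z_{a+1}$ transforms $\om$ into
$P^{(a,a+1)}R^{(a,a+1)}(z_a-z_{a+1})\,\om$.
\item[(ii)] Let $z'=(z_2,\dots,z_n,z_1)$ and $I'=I-1$ modulo $n$. Then
\begin{align*}
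(\tau_1\om_I)(t)&=\om_{I'}(t;z')&&\text{if }1\notin I,\\
(\tau_1\om_I)(t_1-\ka,t_2,\dots,t_r)&=\om_{I'}(t_2,\dots,t_r,t_1;z')&&\text{if }1\in I.
\end{align*}
\item[(iii)] For $J=\{j_2<\dots<j_r\}$, put $g_J=\Phi\prod_{l=2}^r\eta_{j_l}(t_l)$.
The $v_J$-coordinate of $e\om$ is
$\Sym\big(g_J(t_1-\ka,t_2,\dots,t_r)-g_J(t)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $u=z_a-z_{a+1}$. The interchange sends $\eta_a$ to $(u\eta_{a+1}-\eta_a)/(u-1)$
and $\eta_{a+1}$ to $(u\eta_a-\eta_{a+1})/(u-1)$. It fixes $\Phi$ and the other
$\eta_b$. This proves (i) for the coordinates with $\{a,a+1\}\not\subset I$. For the
remaining coordinates, notice that the symmetrization of
$\beta(x-x')(x-z_{a+1})(x'-z_a+1)$ in $x,x'$ equals
\[
\beta_0(x-x')(x-x')\big(2xx'+(x+x'+1)(1-z_a-z_{a+1})+2z_az_{a+1}\big),
\]
which is symmetric in $z_a,z_{a+1}$.

(ii) Both formulas follow from \eqref{shift}.

(iii) The coordinate is $\sum_{a\notin J}\Sym\om_{J\cup\{a\}}$. Let $x$ be the variable
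attached to $a$, and substitute $\eta_a(x)=\pi_a(x)-\pi_{a-1}(x)$. The sum telescopes
between consecutive elements of $J$. An element $b\in J$, with attached variable $x'$,
leaves two terms. Up to a factor symmetric in $x,x'$, their sum is
\[
\beta(x-x')(x-z_b)-\beta(x'-x)(x-z_b+1)=\beta_0(x-x')(x+x'-2z_b+1).
\]
This is skew-symmetric and is annihilated by $\Sym$. The two extreme terms contain
$-\pi_0(x)$ and $\pi_n(x)$. By \eqref{shift}, they give the stated expression.
\end{proof}

\subsection{Sums of residues}

Adjoin new variables $x_1,\dots,x_n$ to $F$ and extend the shifts by
\[
\tau_ax_a=x_a+z_a^{p-1},\qquad \tau_ax_b=x_b\quad(b\ne a).
\]
Then $\tau_a^px_a=x_a-1$. A collection of weights $w_a\in F_0[x_a]$ defines two
functionals,
\[
\ga(g)=\sum_{a=1}^n\sum_{m=0}^c\tau_a^m(w_a)\Res_{z_a-m\ka}g,\qquad
\der\ga(g)=\sum_{a=1}^n\sum_{m=0}^c\tau_a^m(\tau_aw_a-w_a)\Res_{z_a-m\ka}g.
\]
We apply them to rational functions $g(t)$ of one variable whose poles are simple and
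lie among the points $z_a-m\ka$, $0\leq m\leq c$. Introduce the functionals
\[
y_b\ \text{ with }w_a=\delta_{ab},\qquad
u_i\ \text{ with }w_a=Z_a^{i-1}x_a\quad(i\geq1),\qquad
\ep_i=\sum_aZ_a^iy_a\quad(i\geq0).
\]
We have $\der y_b=0$. With $T=t^p-t$, the residue theorem gives
\[
\ep_i(g)=-\Res_\infty T^ig,\qquad \der u_i(g)=-\Res_\infty T^{i-1}t^{p-1}g.
\]
Hence
\begin{equation}\label{inf}
\ep_i(g)=0\ \text{ if }\deg g<-pi-1,\qquad \der u_i(g)=0\ \text{ if }\deg g<-pi .
\end{equation}

Now regard the $u_i$ and $y_a$ as commuting variables of degree one. Since $\om$ is
symmetric in $t$, the formula
\[
\hat\iota(\ga_1\cdots\ga_r)=(\ga_1\ox\dots\ox\ga_r)(\om)
\]
defines an $F_0$-linear map from the polynomials of degree $r$ in these variables to
$L^{\ox n}\ox F[x_1,\dots,x_n]$. Let $\iota$ be the value of $\hat\iota$ at
$x_1=\dots=x_n=0$.

\begin{lem}\label{rel}
The map $\hat\iota$ annihilates the multiples of $y_a^2$. It also annihilates the
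multiples of $\ep_i^j$ whenever $j\geq1$ and $m_i\leq\la+j$.
\end{lem}

\begin{proof}
Consider the residue of $\om_I$ at $t_j=z_a-m\ka$, $t_l=z_a-m'\ka$, where $j<l$.
The factor $\beta(t_j-t_l)$ vanishes there unless $m=0$ and $m'=c$. In that case, a
nonzero residue requires $i_l\leq a\leq i_j$ by \eqref{poles}, which is impossible.

By \eqref{deg} and \eqref{bar}, the total degree of $\om_I$ in any $j$ variables is at
most $-jc(\la+j+1)-j<-j(pi+1)$. So, in each monomial of the expansion at infinity, one
of these variables has exponent less than $-pi-1$. Now use \eqref{inf}.
\end{proof}

For arbitrary integers $n,d,s\geq0$, define the graded algebra
\[
B(n,d,s)=F_0[y_1,\dots,y_n]\big/\big(y_1^2,\dots,y_n^2,\ \ep_0,\dots,\ep_{d-1},\ \ep_d^s\big).
\]
The pair $(d,s)$ \emph{associated with} $\la\geq0$ is defined by
\[
m_{d-1}\leq\la<m_d,\qquad s=m_d-\la .
\]
For this pair, put $B=B(n,d,s)$, $U=F_0[u_1,\dots,u_d]$, $U'=F_0[u_1,\dots,u_{d-1}]$.
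By Lemma \ref{rel}, the map $\hat\iota$ is defined on the degree $r$ part of $U\ox B$.
Consider its subspace
\begin{equation}\label{G}
G=\big(U'\ox B+U\ox\ep_d^{s-1}B\big)_r
 =\big(U'\ox B\big)_r\oplus\big(u_dU\ox\ep_d^{s-1}B\big)_r .
\end{equation}
It contains $B_r$ and is preserved by the commuting nilpotent operators
\[
\theta_a=y_a\sum_{i=1}^dZ_a^{i-1}\frac{\der}{\der u_i},\qquad a=1,\dots,n.
\]

\begin{thm}\label{sol}
For $\ga\in G$, the vector $\hat\iota(\ga)$ is a $V$-valued solution of the qKZ
equations, and
\begin{equation}\label{C}
(C_a-1)\,\iota(\ga)=-\iota(\theta_a\ga).
\end{equation}
\end{thm}

\begin{proof}
We may assume that $\ga=\ga_1\cdots\ga_r$ is a product of one of two types. Either all
factors are among $y_a,u_1,\dots,u_{d-1}$, or $s-1$ factors equal $\ep_d$ and the
others are among $y_a,u_1,\dots,u_d$.

Let $g(t_1,\dots,t_r)$ have total degree at most $-jc(\la+j+1)-(j-1)$ in every set of
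$j$ variables containing $t_1$. We claim that, for every ordering of the factors,
\begin{equation}\label{van}
(\der\ga_1\ox\ga_2\ox\dots\ox\ga_r)(g)=0 .
\end{equation}
Only the case $\ga_1=u_i$ needs proof. If $i<d$, then $pi<c(\la+2)$, and we use
\eqref{inf} in the variable $t_1$. If $i=d$, take $t_1$ together with $s-1$ variables
on which $\ep_d$ acts. Since $pd<c(\la+s+1)$, the total degree in these $s$ variables
is less than $-pd-(s-1)(pd+1)$. So \eqref{inf} applies to every monomial of the
expansion at infinity. This proves \eqref{van}. By \eqref{deg}, the degree assumption
holds for the functions $g_J$, $\om_I$, and their shifts.

Reindexing the sum over $m$ gives three rules for a function $g$ of one variable.
\begin{enumerate}
\item[(a)] If $g$ is regular at all $z_a$, then
$\ga_j(g)=(\ga_j+\der\ga_j)\big(g(t-\ka)\big)$.
\item[(b)] If $g$ is regular at $z_1-c\ka$, then $\tau_1(\ga_j(g))=\ga_j(\tau_1g)$.
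\item[(c)] If $g$ is regular at $z_2,\dots,z_n$, then
$\tau_1(\ga_j(g))=(\ga_j+\der\ga_j)\big((\tau_1g)(t-\ka)\big)$.
\end{enumerate}
Rule (a) in the variable $t_1$, Lemma \ref{ident}(iii), and \eqref{van} give
$e\,\hat\iota(\ga)=0$.

By \eqref{poles}, rule (b) applies to $\om_I$ in every variable $t_j$ with $i_j>1$,
and rule (c) applies in $t_1$ if $i_1=1$. Together with Lemma \ref{ident}(ii) and
\eqref{van}, they give
\begin{equation}\label{cyc}
\tau_1\big((\ga_1\ox\dots\ox\ga_r)\Sym\om_I(t;z)\big)
=(\ga_1\ox\dots\ox\ga_r)\Sym\om_{I'}(t;z').
\end{equation}
The same argument works for any ordering of $z_1,\dots,z_n$, and the functionals
commute with the $R$-matrices. Use Lemma \ref{ident}(i) to move $z_a$ to the last
place. Use \eqref{cyc} to move it to the first place, where it becomes $z_a-\ka$. Then
use Lemma \ref{ident}(i) to return it to the $a$-th place. The $R$-matrices which
appear are exactly the factors of $K_a$. Hence $\tau_a\hat\iota(\ga)=K_a\hat\iota(\ga)$.

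Iterating, we get $C_a\hat\iota(\ga)=\tau_a^p\hat\iota(\ga)$. The substitution
$\tau_a^p$ replaces $u_i$ by $u_i-Z_a^{i-1}y_a$ and fixes the $y_b$. Since $y_a^2=0$,
it replaces $\ga$ by $\ga-\theta_a\ga$. Setting $x_1=\dots=x_n=0$ gives \eqref{C}.
\end{proof}

\begin{lem}\label{span}
The $F_0$-span of the vectors $Q^{\ell p-1}$ equals $\iota(B_r)$. In particular, they
are $V$-valued solutions.
\end{lem}

\begin{proof}
The sum $\sum_{m\in\F_p}(t+m;\ka)_j$ equals $-T^{\ell-1}$ if $j=\ell p-1$, and is zero
if $p\nmid j+1$. Also, $\sum_{m\in\F_p}(t+m-z_a)^{-1}=-(T-Z_a)^{-1}$. The function
$\om$ vanishes at infinity in each variable. Expanding it in partial fractions gives
\begin{equation}\label{trace}
\sum_\ell Q^{\ell p-1}\prod_jT_j^{\ell_j-1}
=(-1)^r\sum_{m\in\F_p^r}Q(t+m)
=\sum_{a_1,\dots,a_r}\iota(y_{a_1}\cdots y_{a_r})\prod_j\prod_{b\ne a_j}(T_j-Z_b).
\end{equation}
The $n$ polynomials $\prod_{b\neq a}(T-Z_b)$ are linearly independent over $F_0$, so
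the two spans coincide. Finally, $\hat\iota=\iota$ on $B_r$.
\end{proof}

\begin{rem}
If $2c>p$, one may replace $(x+1;\ka)_{2c}$ by $(x+1;\ka)_{2c-p}$ and symmetrization
by skew-symmetrization. This divides \eqref{trace} by $\prod_{j<l}(T_j-T_l)$ and does
not change the span of its coefficients.
\end{rem}

\section{The algebras $B(n,d,s)$}

In this section, $n,d,s$ are independent of the barriers, and all degrees $j$ are less
than $p$. Denote $b_j(n,d,s)=\dim B(n,d,s)_j$. In particular, $b_j(n,d,0)=0$.

\subsection{Hilbert function}

Multiplication by $\ep_0$ is the transpose of $e$. So Lemma \ref{dimV} gives
\begin{equation}\label{base}
b_j(n,0,1)=\tbinom nj-\tbinom n{j-1}\qquad\text{for }n\geq2j-1 .
\end{equation}
For $d\geq1$, we have $B(n,d,s)=B(n,d-1,1)/(\ep_d^s)$. Hence
\begin{equation}\label{drop}
b_j(n,d-1,1)-b_{j-s}(n,d-1,1)\ \leq\ b_j(n,d,s)\ \leq\ b_j(n,d-1,1).
\end{equation}

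\begin{lem}\label{rec}
For $n,d,s\geq1$, we have
\[
b_j(n,d,s)\leq b_j(n-1,d,s+1)+b_{j-1}(n-1,d,s-1).
\]
\end{lem}

\begin{proof}
Put $y_n=Z_n^{-d}\zeta$. Then $\ep_i=\ep_i'+Z_n^{i-d}\zeta$, where the $\ep_i'$ are the
forms in $n-1$ variables. The specialization $Z_n^{-1}=0$ can only increase the
dimension of the quotient. It produces the algebra
\[
A[\zeta]/\big(\zeta^2,(\ep_d'+\zeta)^s\big),\qquad A=B(n-1,d-1,1).
\]
In this algebra, $(\ep_d')^{s+1}=(\ep_d'+\zeta)^s(\ep_d'-s\zeta)=0$. So the image of
$A$ is a quotient of $B(n-1,d,s+1)$. The quotient by that image is an $A$-module
generated by $\zeta$ and annihilated by $s(\ep_d')^{s-1}$. If $s\leq j$, then $s$ is
invertible, and the degree $j$ part of this module has dimension at most
$b_{j-1}(n-1,d,s-1)$. If $s>j$, the same bound holds, since then
$b_{j-1}(n-1,d,s-1)=\dim A_{j-1}$.
\end{proof}

Let $\chi_j(n,d,s)$ be the coefficient of $q^j$ in $(1+q)^n(1-q)^d(1-q^s)$. These
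numbers satisfy the recursion of Lemma \ref{rec} with equality. Put
\[
N_j=N_j(d,s)=j(d+2)+1-\min(s,j+1).
\]
Notice that $N_{j+1}\geq N_j+d+1$.

\begin{lem}\label{hilb}
Let $d\geq1$.
\begin{enumerate}
\item[(i)] If $n\geq N_j-1$, then $b_j(n,d,s)=\chi_j(n,d,s)$.
\item[(ii)] If $n=N_j-2$ and $1\leq s\leq j$, then $b_j(n,d,s)\leq\chi_j(n,d,s)+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For $(d,s)=(0,1)$, the same statement is \eqref{base}. We use induction on $n+d$.
The case $s=0$ is trivial. If $s>j$, then $b_j$, $\chi_j$, and $N_j$ do not change when
$(d,s)$ is replaced by $(d-1,1)$. Let $1\leq s\leq j$, so that $n+s\geq j(d+2)$. The
induction hypothesis applies to both terms on the right in Lemma \ref{rec}, and gives
$b_j\leq\chi_j$. It also applies to both terms on the left in \eqref{drop}, and gives
$b_j\geq\chi_j$.

(ii) Here $n+s=j(d+2)-1$. If $s=j$, then $n=N_j(d-1,1)-1$, and
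\[
b_j(n,d,j)\leq b_j(n,d-1,1)=\chi_j(n,d-1,1)=\chi_j(n,d,j)+1 .
\]
For $s<j$, use Lemma \ref{rec} and descending induction on $s$. Part (i) applies to
the second term, because $n+s-2\geq(j-1)(d+2)$.
\end{proof}

\subsection{A vanishing lemma}

\begin{lem}\label{key}
Let $d,s\geq1$, $1\leq r<p$, and $B=B(n,d,s)$. Assume that either $n\geq N_r$, or
\[
n=N_r-1,\qquad r\geq2,\qquad s\leq r,\qquad p\nmid d+1 .
\]
Let $j<r$, and let $g(T)\in B_j[T]$ have degree less than $d$. If $y_ag(Z_a)=0$ for all
$a$, then $g=0$.
\end{lem}

\begin{proof}
For $S\subset\{1,\dots,n\}$, put $B^S=B/(y_a,\ a\notin S)$. Write $B^{\hat a}$ for
$B/(y_a)$. For $a\in S$, we have an exact sequence
\[
B^{S\setminus a}_{i-1}\xrightarrow{\ y_a\ }B^S_i\longrightarrow B^{S\setminus a}_i\longrightarrow0 .
\]
Since $\chi_i(m,d,s)=\chi_i(m-1,d,s)+\chi_{i-1}(m-1,d,s)$, Lemma \ref{hilb} implies:
\begin{enumerate}
\item[(A)] the first map is injective if $|S|\geq N_i$;
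\item[(B)] its kernel has dimension at most one if $|S|=N_i-1$ and $s\leq i$.
\end{enumerate}

\emph{Step 1. If $|S|>N_i$ and $v\in B_i^S$ vanishes in every $B^{S\setminus a}$, then
$v=0$.} This is clear for $i=0$. For $i>0$, write $v=y_av'$ with
$v'\in B^{S\setminus a}_{i-1}$. For $b\in S\setminus a$, statement (A) for the set
$S\setminus b$ shows that $v'$ vanishes in $B^{S\setminus\{a,b\}}$. So $v'=0$ by
induction on $i$.

\emph{Step 2. If $g(Z_a)$ vanishes in $B^{\hat a}$ for all $a$, then $g=0$.} Let
$|S|=N_j$. The image of $g$ in $B^S_j[T]$ vanishes at $Z_a$ for all $a\notin S$. There
are $n-N_j\geq d$ such points, so the image is zero. Repeated application of Step 1
gives $g=0$.

If $n\geq N_{j+1}$, then (A) and Step 2 prove the lemma. It remains to consider the
case $j=r-1$, $n=N_r-1=r(d+2)-s$.

\emph{Step 3.} Put
\[
E(T)=\sum_a\frac{y_a}{T-Z_a}=\sum_{i\geq d}\ep_iT^{-i-1},\qquad
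\nu_a=\Big(\sum_{b\neq a}\frac{y_b}{Z_a-Z_b}\Big)^{r-1}.
\]
The function $E(T)^r$ has at most simple poles at the $n$ points $Z_a$, with residues
$ry_a\nu_a$. Since $\ep_d^s=0$, it is $O(T^{-r(d+2)+s-1})=O(T^{-n-1})$ at infinity.
Hence $E^r=0$ and $y_a\nu_a=0$.

Let $A$ be any set of $d+1$ indices. Split its complement, which is nonempty, into
blocks $S_1,\dots,S_{r-1}$, where the first $s-1$ blocks have size $d+1$ and the other
$r-s$ blocks have size $d+2$. Put $P_i(T)=\prod_{b\in S_i}(T-Z_b)$. Define
\[
\rho\colon B\to F_0[\zeta_1,\dots,\zeta_{r-1}]/(\zeta_1^2,\dots,\zeta_{r-1}^2),\qquad
y_a\mapsto0\ \ (a\in A),\qquad y_b\mapsto\frac{\zeta_i}{P_i'(Z_b)}\ \ (b\in S_i).
\]
This substitution sends $E$ to $\sum_i\zeta_i/P_i(T)$. So it sends
$\ep_0,\dots,\ep_{d-1}$ to zero and $\ep_d$ to $\zeta_1+\dots+\zeta_{s-1}$. Thus $\rho$
is a well-defined homomorphism. For $a\in A$,
\begin{equation}\label{nu}
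\rho(\nu_a)=\frac{(r-1)!\,\zeta_1\cdots\zeta_{r-1}}{\prod_{b\notin A}(Z_a-Z_b)}\neq0 .
\end{equation}
Therefore every $\nu_a$ is nonzero in $B^{\hat a}$. By (B), we have
$g(Z_a)=\alpha_a\nu_a$ in $B^{\hat a}$ for some $\alpha_a\in F_0$.

Since $\deg g<d$, we have
$\sum_{a\in A}g(Z_a)\big/\prod_{b\in A\setminus a}(Z_a-Z_b)=0$. Applying $\rho$ and
\eqref{nu}, we obtain
\[
\sum_{a\in A}\tilde\alpha_a=0,\qquad\text{where}\quad
\tilde\alpha_a=\alpha_a\Big/\prod_{b\ne a}(Z_a-Z_b).
\]
This holds for every set $A$ of size $d+1<n$. Hence all $\tilde\alpha_a$ are equal, and
they vanish because $p\nmid d+1$. Step 2 gives $g=0$.
\end{proof}

\section{Linear independence}

\begin{thm}\label{rank}
Let $r<p$, $n\geq2r$, and let $(d,s)$ be associated with $\la$. Then
\[
\dim\cH=b_r(n,d,s)=h(n,r),
\]
and $\iota\colon B_r\ox F\to\cH$ is an isomorphism.
\end{thm}

We prove the theorem in the next two subsections. Put $\delta=0$ if $\la+1$ is a
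barrier, that is, if $s=1$. Put $\delta=1$ otherwise. The last step of a walk gives
\begin{equation}\label{walk}
h(n,r)=h(n-1,r)+\delta\,h(n-1,r-1),\qquad h(2r-1,r)=0,\qquad h(n,0)=1 .
\end{equation}

\subsection{Upper bound}

By Lemma \ref{span}, $\dim\cH\leq b_r(n,d,s)$. We prove that $b_r(n,d,s)\leq h(n,r)$
by induction on $n$. The case $r=0$ is clear. For $r>0$, compare Lemma \ref{rec} with
\eqref{walk}.

The term $b_{r-1}(n-1,d,s-1)$ is zero if $s=1$. Otherwise $(d,s-1)$ is associated with
$\la+1$, and this term is at most $h(n-1,r-1)$.

Consider the term $b_r(n-1,d,s+1)$. If $\la>m_{d-1}$, then $(d,s+1)$ is associated
with $\la-1$, and the term is at most $h(n-1,r)$. If $\la=m_{d-1}$, then the term is at
most $b_r(n-1,d-1,1)$ by \eqref{drop}. For $d>1$, the pair $(d-1,1)$ is associated with
$\la-1$, and the same bound follows. For $d=1$, we have $n=2r$, and
$b_r(2r-1,0,1)=0$ by \eqref{base}.

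\subsection{Leading terms}

Let $W$ be an $F$-subspace of $L^{\ox n}\ox F$. The top-degree parts of the polynomial
vectors in $W$ span a space of dimension at most $\dim W$. So do their leading
coefficients in $z_n$. Indeed, a nonzero minor of the leading parts is the leading part
of the corresponding minor of the vectors.

The top-degree part of $Q$ in $(t,z)$ is
\[
\bar Q_{n,r}=\prod_{j,a}(t_j-z_a)^k\prod_{j<l}(t_j-t_l)^{2c}
\sum_{|I|=r}v_I\Sym\prod_{j=1}^r\frac1{t_j-z_{i_j}} .
\]
Let $\bar Q^\ell_{n,r}$ be the coefficient of $\prod_jt_j^{\ell_jp-1}$ in this
polynomial, and let $\bar\cH_{n,r}$ be the $F$-span of these coefficients. A nonzero
$\bar Q^\ell_{n,r}$ is the top-degree part of $Q^{\ell p-1}$. Hence
$\dim\bar\cH_{n,r}\leq\dim\cH$.

Let $W_\infty$ be the span of the leading coefficients in $z_n$ of the polynomial
vectors in $\bar\cH_{n,r}$. The polynomial $\bar Q_{n,r}$ has degree at most $rk$ in
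$z_n$, and the coefficient of $z_n^{rk}$ is $\pm\bar Q_{n-1,r}\ox v_1$. So
$W_\infty\supset\bar\cH_{n-1,r}\ox v_1$.

Put $M=(n-1)k+2c(r-1)$. In the two variables $t_r,z_n$, the polynomial $\bar Q_{n,r}$
has total degree at most $rk+M-1$. In the part of that degree, the coefficient of $v_2$
in the last tensor factor is
\[
\pm z_n^{(r-1)k}\,t_r^M(t_r-z_n)^{k-1}\,\bar Q_{n-1,r-1}.
\]
Assume that $\delta=1$. Since $M\equiv(\la+1)k\pmod p$, there is an integer $\ell_r$
with $M<\ell_rp\leq M+k$. For this $\ell_r$, the vector $\bar Q^\ell_{n,r}$ has degree
at most $rk+M-\ell_rp$ in $z_n$. The coefficient of that power of $z_n$ has
$v_2$-component
\[
\pm\binom{k-1}{\ell_rp-1-M}\,\bar Q_{n-1,r-1}^{(\ell_1,\dots,\ell_{r-1})},
\]
and the binomial coefficient is nonzero in $\F_p$. So the $v_2$-components of the
vectors in $W_\infty$ span a space containing $\bar\cH_{n-1,r-1}$. In both cases,
\[
\dim\bar\cH_{n,r}\geq\dim W_\infty\geq\dim\bar\cH_{n-1,r}+\delta\dim\bar\cH_{n-1,r-1}.
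\]
By \eqref{walk} and induction, $\dim\bar\cH_{n,r}\geq h(n,r)$. Theorem \ref{rank} is
proved.

\begin{cor}\label{const}
If $\one_{n,r}\in\cH$, then none of $\la+1,\dots,\la+r$ is a barrier.
\end{cor}

\begin{proof}
We have shown that $\dim\cH=\dim\bar\cH_{n,r}=\dim W_\infty=h(n,r)$. Hence
$\bar\cH_{n,r}$ contains the top-degree part of every polynomial vector in $\cH$.
Moreover, the $v_2$-components of the vectors in $W_\infty$ lie in $\bar\cH_{n-1,r-1}$
if $\delta=1$, and are zero if $\delta=0$. Thus $\one_{n,r}\in\bar\cH_{n,r}$, and this
inclusion implies that $\la+1$ is not a barrier and
$\one_{n-1,r-1}\in\bar\cH_{n-1,r-1}$. Repeat the last implication $r$ times.
\end{proof}

\section{All solutions of qKZ equations for $\ka\in\F_p^\times$}

\subsection{The case $r(p-k)<p$}

\begin{thm}\label{curv}
Let $rc<p$ and $h(n,r)>0$. Then $\iota\colon G\ox F\to V\ox F$ is an isomorphism, and
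\[
C_a=1-\iota\,\theta_a\,\iota^{-1},\qquad a=1,\dots,n .
\]
Every rational $V$-valued solution is an $F_0$-linear combination of the
$p$-hypergeometric solutions.
\end{thm}

\begin{proof}
We first check the assumptions of Lemma \ref{key}. Since $p/c>r$, we have $m_i\geq ri$
for all $i$. If $s>r$, then $n\geq2r+m_{d-1}\geq r(d+1)=N_r$. If $s\leq r$, then
\[
n=2r+m_d-s\geq r(d+2)-s=N_r-1,
\]
with equality only if $m_d=rd$. Suppose that equality holds. Then $pd<c(rd+1)$ by
\eqref{bar}, so $d\leq d(p-rc)<c$ and $d+1<p$. Also $r\geq2$, since for $r=1$ we would
have $s=1$, $n=d+1$, and $h(n,1)=b_1(d+1,d,1)=0$.

Next we compute $\dim G$. Lemma \ref{hilb}(i) applies to $B(n,d,s)$ in degrees at most
$r$, and to $B(n,d,s-1)=B/\ep_d^{s-1}B$ in degrees less than $r$. In these respective
degrees, the Hilbert series of $B$ and of $\ep_d^{s-1}B$ are
\begin{equation}\label{series}
(1+q)^n(1-q)^d(1-q^s)\qquad\text{and}\qquad q^{s-1}(1+q)^n(1-q)^{d+1}.
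\end{equation}
By \eqref{G}, $\dim G$ is the coefficient of $q^r$ in
\[
(1+q)^n(1-q)(1-q^s)+q^s(1+q)^n(1-q)=(1+q)^n(1-q).
\]
Hence $\dim G=\dim V$.

We claim that the joint kernel of the $\theta_a$ on $G$ is $B_r$. This kernel is graded
by the degree in $u$. Let $\ga\in U_{r-j}\ox B_j$ lie in it, with $j<r$. Lemma
\ref{key} applies to the coefficient of each monomial in $u$ in
$\sum_{i=1}^dT^{i-1}\der\ga/\der u_i$. So all derivatives $\der\ga/\der u_i$ vanish.
Since $0<r-j<p$, we get $\ga=0$.

By \eqref{C}, the kernel of $\iota$ on $G\ox F$ is preserved by the commuting nilpotent
operators $\theta_a$. If it were nonzero, it would meet their joint kernel $B_r\ox F$,
contrary to Theorem \ref{rank}. Thus $\iota$ is an isomorphism, and \eqref{C} gives the
formula for $C_a$. Consequently, $\cS=\iota(B_r\ox F)=\cH$. By Lemma \ref{desc}, the
$p$-hypergeometric solutions span the space of solutions over $F_0$.
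\end{proof}

\subsection{The case $r(p-k)>p$}

\begin{thm}\label{fail}
Let $rc>p$, $n\geq2r$, and $p\mid n-r+1$. Then $\one_{n,r}$ is a $V$-valued solution
which does not lie in $\cH$.
\end{thm}

\begin{proof}
The interval $[c(\la+1),c(\la+r+1))$ has length $rc>p$, so it contains a multiple of
$p$. Hence one of $\la+1,\dots,\la+r$ is a barrier, and Corollary \ref{const} applies.
\end{proof}

Notice that $h(n,r)>0$ for all sufficiently large $n$. So Theorem \ref{fail} gives
infinitely many cases in which $0\ne\cH\neq\cS$.

\subsection{The case $rk<p$}\label{small}

\begin{proof}[Proof of Theorem \ref{I3}]
There are $D$ non-barriers among $1,\dots,\la+1$. No two non-barriers are adjacent,
since $2k<p$. So a walk never descends twice in a row, and it is determined by the
multiset of heights at which its descending steps start. This can be any multiset of
$r$ non-barriers not exceeding $\la+1$. Hence $h(n,r)=\binom{D+r-1}r$.

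Over $\mathbb Z$, the operator $ef$ on $L^{\ox n}[\la+2]$ has the eigenvalues
$j(\la+j+1)$, $j=1,\dots,r$. By assumption, it is invertible over $\K$. Therefore the
Shapovalov form is nondegenerate on $V$. By \eqref{dual} and Lemma \ref{desc}, the
space $\cS$ is the orthogonal complement in $V\ox F$ of the sum of the images of the
operators $C_a(-z;-\ka)-1$.

Theorem \ref{curv} applies to the step $-\ka$, for which $k$ and $c$ are interchanged.
In the rest of the proof, let $m_i=[ip/k]$, $d$, $s$, $B$, $G$ refer to that step.
We obtain
\[
\dim\cS=\dim\Big(G\big/\sum\nolimits_a\theta_aG\Big).
\]
Since $p\nmid\la+2$, we have $m_D\leq\la+1<m_{D+1}$. If $m_D\leq\la$, then
$(d,s)=(D+1,\sigma)$. If $m_D=\la+1$, then $(d,s)=(D,1)$ and
$\sigma=m_{D+1}-m_D+1>r$. In particular, $d\geq2$ or $s=1$.

The derivation $\sum_iZ_a^{i-1}\der/\der u_i$ maps $U_j$ onto $U_{j-1}$ for $0<j<p$.
The same holds for $U'$ if $d\geq2$. Let $B_+$ be the ideal generated by the $y_a$.
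It follows that
\[
\sum\nolimits_a\theta_aG=\big(U'\ox B_++U\ox\ep_d^{s-1}B_+\big)_r .
\]
If $s\leq r$, then $\ep_d^{s-1}\neq0$ by \eqref{series}. So the quotient is
$U'_r\oplus\ep_d^{s-1}u_dU_{r-s}$, where the second summand is absent for $s>r$.
For $(d,s)=(D+1,\sigma)$, its dimension is the stated sum. For $(d,s)=(D,1)$, the
quotient is $U_r$, which has dimension $\binom{D+r-1}r$.
\end{proof}

\begin{rem}
Let $D=0$, with the other assumptions unchanged. Then $\cH=0$, $(d,s)=(1,\sigma)$, and
$\sum_a\theta_aG=(U\ox\ep_1^{\sigma-1}B_+)_r$. Hence $\dim\cS=\dim V$ if $\sigma>r$,
and $\dim\cS=1+b_r(n,1,\sigma-1)$ if $\sigma\leq r$.
\end{rem}

\begin{exmp}
Let $r=2$ and $p>2$. If $k>p/2$, then the $p$-hypergeometric solutions generate all
solutions for every $n\geq4$. Let $k<p/2$, $p\nmid(n-1)(n-2)$, and $(n-2)k>p$. Then
\[
\dim\cS-\dim\cH=\Big[\frac{(n-1)k}p\Big]-\Big[\frac{(n-2)k}p\Big].
\]
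For instance, if $p=7$, $n=6$, $\ka=2$, then $k=3$, $\dim\cH=1$, and $\dim\cS=2$.
\end{exmp}

\section{qKZ connection with $\ka\in\K\setminus\F_p$}\label{last}

\begin{thm}\label{irr}
Let $r<p$ and $\ka\in\K\setminus\F_p$. Then every rational solution of the qKZ
equations with values in $L^{\ox n}[n-2r]$ lies in $F_0\one_{n,r}$.
\end{thm}

\begin{proof}
After multiplication by a nonzero polynomial in $Z_1,\dots,Z_n$, we may assume that the
solution $\xi\neq0$ is a polynomial. By \cite[Lemma 2.3]{MV2}, its top-degree part
$\bar\xi$ satisfies the KZ equations
\[
\ka\,\frac{\der\bar\xi}{\der z_a}=\sum_{b\neq a}\frac{P^{(a,b)}-1}{z_a-z_b}\,\bar\xi .
\]
Let $z_1^{\mu_1}\cdots z_n^{\mu_n}v$ be the leading term of $\bar\xi$ in the
lexicographical order with $z_n>\dots>z_1$. Multiply the $a$-th equation by $z_a$ and
compare the coefficients of this monomial. We obtain
\[
Y_av=(a+\ka\mu_a)v,\qquad\text{where}\quad Y_a=1+\sum_{b<a}P^{(a,b)} .
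\]

We show by induction on $a$ that $v$ is invariant under the symmetric group $S_a$.
If $v$ is $S_{a-1}$-invariant, then $Y_av$ is $S_a$-invariant. This completes the step
unless $a+\ka\mu_a=0$. In that case $p\mid a$, since $\ka\notin\F_p$, and $Y_av=0$.
Fix a basis vector in the last $n-a$ factors. Its coefficient in $v$ has the form
\[
\alpha\,\one_{a-1,j}\ox v_1+\alpha'\,\one_{a-1,j-1}\ox v_2,\qquad 0\leq j\leq r,
\]
with no second term for $j=0$. The operator $Y_a$ sends this vector to
$((a-j)\alpha+j\alpha')\one_{a,j}$. Since $p\mid a$ and $j<p$, we get $j=0$ or
$\alpha=\alpha'$. Thus $v$ is $S_a$-invariant.

So $v$ is a multiple of $\one_{n,r}$. Then $Y_av=av$, and $p\mid\mu_a$ for all $a$.
Subtracting the solution $Z_1^{\mu_1/p}\cdots Z_n^{\mu_n/p}v$ from $\xi$ lowers the
leading monomial in the order by degree and then lexicographically. After finitely many
such steps, we reach zero.
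\end{proof}

Since $\one_{n,r}\in V$ exactly when $p\mid n-r+1$, Theorem \ref{I4} follows.

\end{document}
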